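\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\baselineskip=15.5pt

\title[Torelli theorem for moduli of connections]{A short proof of
the Torelli theorem for moduli spaces of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D20, 14C34}

\keywords{Logarithmic connection, Torelli theorem, symplectic form}


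\begin{abstract}
Let $X$ be a compact connected Riemann surface of genus at least
three, and let $r\geq 2$ and $d$ be coprime. Biswas and Mu\~noz showed
that $X$ can be recovered from the variety of logarithmic
${\rm SL}(r,\CC)$--connections of degree $d$ on $X$ having one pole,
with scalar residue, and also from its ${\rm GL}(r,\CC)$ counterpart.
We give a short proof of these results. It uses the symplectic form of
the moduli space and an extension theorem of Hartogs type. Higgs
bundles, generators of the cohomology ring and families of curves are
not needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of
Biswas and Mu\~noz, which recovers a Riemann surface from the algebraic
structure of a moduli space of connections on it. The analytic
structure would not suffice, because monodromy identifies the
underlying complex manifold with a space of representations of the
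fundamental group.

Throughout, $(X,x_0)$ is a pointed compact connected Riemann surface of
genus $g\geq 3$, the integers $r\geq 2$ and $d$ are coprime, and
\[
n\,:=\,(r^2-1)(g-1)\, .
\]
We write $\cM_X$ for the moduli space of pairs $(E,D)$ in which
\begin{itemize}
\item $E$ is a holomorphic vector bundle of rank $r$ on $X$,

\item $D$ is a logarithmic connection on $E$ whose only pole is $x_0$,
with residue $-\frac{d}{r}{\rm Id}$, and

\item $\bigwedge^r E$, with the connection induced by $D$, is
isomorphic to $\cO_X(dx_0)$ with the connection $f\longmapsto{\rm d}f$.
\end{itemize}
Omitting the third condition gives a larger moduli space
$\widehat{\cM}_X$. Let $(Y,y_0)$ be a second pointed compact connected
Riemann surface of genus $g$. We prove the following two theorems of
\cite{BM1}.

\begin{theorem}\label{thmA}
The varieties $\cM_X$ and $\cM_Y$ are isomorphic if and only if
$X\cong Y$.
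\end{theorem}

\begin{theorem}\label{thmB}
The varieties $\widehat{\cM}_X$ and $\widehat{\cM}_Y$ are isomorphic
if and only if $X\cong Y$.
\end{theorem}

A result in rank two had been obtained before in \cite{BN}. Theorems of
the same kind for other moduli spaces of connections are in
\cite{BM2}, \cite{Se} and \cite{Sg}.

We keep the plan of \cite{BM1}. The Hodge structure on $H^3(\cM_X)$
gives the Jacobian of $X$, and the polarization is read off from the
pairing
\begin{equation}\label{pairing}
\bigwedge\nolimits^2H^3(\cM_X)\,\longrightarrow\,H^{2n}(\cM_X)\, ,
\qquad \alpha\wedge\beta\,\longmapsto\,\alpha\cup\beta\cup h^{n-3}\, ,
\end{equation}
where $h$ generates $H^2(\cM_X)$. The difficulty is to show that the
image of this pairing is a line. In \cite{BM1} this is done by passing
to Higgs bundles through nonabelian Hodge theory. The argument there
combines the properness of the Hitchin map, a Morse theoretic
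retraction onto the nilpotent cone, Laumon's theorem on that cone,
Markman's generators of the cohomology ring, and Borel's density
theorem applied over the moduli space of curves.

None of these is used here. Over the open set where $E$ is stable, the
map $(E,D)\longmapsto E$ is a Lagrangian fibration with
$n$--dimensional base. For $\alpha$ and $\beta$ of type $(2,1)$, the
product in Eqn. \eqref{pairing} is represented on this set by a form
containing $n+1$ holomorphic differentials from the base, that is, by
zero. An extension theorem of Scheja carries the vanishing over to
$\cM_X$, and the formula for the action of a Dehn twist then determines
the pairing. The codimension estimate required for the extension also
comes from the symplectic form, through a computation in one tangent
space.

Two of the devices are borrowed from other contexts. The count of
differentials is the one in Bott's vanishing theorem for foliations
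\cite{Bo}. The orthogonality used in the codimension estimate is the
one behind the isotropy of the nilpotent cone \cite{La}, \cite{Gi}.

\section{Monodromy and the symplectic form}\label{sec2}

We begin by collecting the standard properties of $\cM_X$. Let $K_X$ be
the canonical bundle of $X$, and let $\ad(E)$ be the bundle of trace
free endomorphisms of $E$.

\begin{lemma}\label{lem.irr}
Let $(E,D)\in\cM_X$. Then $D$ preserves no subbundle other than $0$ and
$E$, and every element of $H^0(X,\ad(E))$ is nilpotent.
\end{lemma}

\begin{proof}
(Compare \cite[Lemma 2.3]{BR}.) A subbundle $F$ which is preserved by
$D$, or which is a direct summand of $E$, inherits a logarithmic
connection with residue $-\frac dr{\rm Id}$. The degree of a bundle
with a logarithmic connection is minus the trace of the residue
\cite[Corollary B.3]{EV}. So $\deg F=\frac dr\rk F$, and coprimality
forces $F=0$ or $F=E$.

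The characteristic polynomial of $s\in H^0(X,\ad(E))$ has constant
coefficients, so $E$ is the direct sum of the generalized eigenbundles
of $s$. Hence $s$ has only one eigenvalue, and it is zero because
$\tr(s)=0$.
\end{proof}

The moduli space $\cM_X$ is a smooth irreducible quasiprojective
variety of dimension $2n$ (see \cite{Ni}, \cite{Si}, \cite{BR}). As $r$
and $d$ are coprime, it carries a universal family, whose underlying
bundle on $X\times\cM_X$ we call $\cE$. Integration over $X$ defines
\begin{equation}\label{mu}
\mu\,:\,H^1(X,\QQ)\,\longrightarrow\,H^3(\cM_X,\QQ)\, ,\qquad
\mu(a)\,=\,\frac{1}{2r}\int_X a\cup c_2(\ad(\cE))\, .
\end{equation}

Let $R$ be the space of homomorphisms
$\pi_1(X\setminus\{x_0\},x')\longrightarrow{\rm SL}(r,\CC)$ taking a
positive loop around $x_0$ to $\exp(2\pi\sqrt{-1}d/r){\rm Id}$.
Monodromy gives a biholomorphism $\cM_X\cong R/{\rm PGL}(r,\CC)$
\cite[Theorem 7.1]{Si}. The adjoint representation of any element of
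$R$ factors through $\pi_1(X,x')$, and parallel transport identifies
$\ad(\cE)$ with
\[
\big(\widetilde X\times R\times{\mathfrak{sl}}(r,\CC)\big)\big/
\big(\pi_1(X,x')\times{\rm PGL}(r,\CC)\big)\, ,
\]
where $\widetilde X$ is the universal cover. These descriptions involve
only the oriented surface and the points $x_0,x'$. So an orientation
preserving diffeomorphism $\tau$ of $X$ fixing both points induces a
homeomorphism $\tau_{\cM}$ of $\cM_X$ with
$(\tau\times\tau_{\cM})^*\ad(\cE)\cong\ad(\cE)$. In particular,
\begin{equation}\label{equiv}
\tau_{\cM}^*\,\mu(a)\,=\,\mu(\tau^*a)\, .
\end{equation}

Since the residue of $D$ is a scalar, the induced connection on
$\ad(E)$, again written $D$, has no pole. The tangent space of $\cM_X$
at $(E,D)$ is the first de Rham cohomology of the flat bundle
$(\ad(E),D+\overline\partial)$. If a tangent vector is represented by
the one--form $u$, then $u^{0,1}$ represents the Kodaira--Spencer class
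of the corresponding deformation of $E$. By Atiyah--Bott and Goldman
\cite{AB}, \cite{Go}, the formula
\begin{equation}\label{omega}
\omega([u],[v])\,=\,\int_X\tr(u\wedge v)
\end{equation}
defines a closed nondegenerate holomorphic two--form on $\cM_X$, which
restricts to a real symplectic form on the compact submanifold of
unitary representations. This submanifold has real dimension $2n>0$
\cite{NS}, so $\omega$ is not exact.

Each $w\in H^0(X,\ad(E)\otimes K_X)$ gives a tangent vector $[w]$,
namely the velocity of the path $t\longmapsto(E,D+tw)$. An equation
$w=Ds+\overline\partial s$ forces $\overline\partial s=0$, so
\begin{equation}\label{kernel}
[w]\,=\,0\quad\Longleftrightarrow\quad w\,\in\,D\,H^0(X,\ad(E))\, .
\end{equation}

\begin{remark}\label{rem.pt}
{\rm As observed in \cite{BM1}, the pole can be moved to any other
point $x_1$. Choose a line bundle $L$ with
$L^{\otimes r}\cong\cO_X(dx_1-dx_0)$. The connection
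$f\longmapsto{\rm d}f$ on the latter bundle is induced by a unique
logarithmic connection on $L$, whose residues are $d/r$ at $x_0$ and
$-d/r$ at $x_1$. Tensoring with it maps $\cM_X$ and $\widehat{\cM}_X$
isomorphically onto the moduli spaces defined with $x_1$. This proves
the ``if'' parts of Theorem \ref{thmA} and Theorem \ref{thmB}.}
\end{remark}

\section{The third cohomology of the moduli space}\label{sec3}

Let $\cN_X$ be the moduli space of stable bundles of rank $r$ and
determinant $\cO_X(dx_0)$, a smooth projective variety of dimension
$n$. Let $\cU\subset\cM_X$ be the Zariski open set where $E$ is stable.
The morphism
\[
\Phi\,:\,\cU\,\longrightarrow\,\cN_X\, ,\qquad (E,D)\,\longmapsto\,E
\]
is a bundle of affine spaces, the fiber over $E$ being modeled on
$H^0(X,\ad(E)\otimes K_X)$ \cite[pp. 786--787]{BR}. The product of two
$(1,0)$--forms on $X$ is zero, so Eqn. \eqref{omega} shows that
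$\omega$ vanishes on the fibers of $\Phi$.

\begin{lemma}\label{lem.codim}
The complement $\cM_X\setminus\cU$ has codimension at least $g$.
\end{lemma}

\begin{proof}
Let $S$ be a smooth dense Zariski open subset of an irreducible
component of the complement; we shall shrink it as needed. Write
$\cE_S$ for the restriction of $\cE$ to $X\times S$. As $\omega$ is
nondegenerate, it is enough to find, at one point $t=(E,D)\in S$, a
$g$--dimensional space of tangent vectors $\omega$--orthogonal to
$T_tS$. They will come from the following observation.

\smallskip
$(*)$ \textit{Suppose that $\cE_S$ is filtered by subbundles, and let
$E_\bullet$ be the induced filtration of $E$. If
$w\in H^0(X,\ad(E)\otimes K_X)$ maps each $E_i$ into
$E_{i-1}\otimes K_X$, then $[w]$ is orthogonal to $T_tS$.}
\smallskip

\noindent
Indeed, the Kodaira--Spencer class of $[u]\in T_tS$ is represented by a
$(0,1)$--form $\kappa$ with values in the endomorphisms preserving
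$E_\bullet$. We have $\omega([u],[w])=\int_X\tr(\kappa\wedge w)$, and
the integrand is zero.

By generic base change we may assume that there are sections
$s_1,\ldots,s_k$ of $\ad(\cE_S)$ which restrict to a basis of
$\fm:=H^0(X,\ad(E))$ at every point of $S$.

Suppose first that $k=0$. By coprimality, the bundles parametrized by
$S$ are not semistable. After shrinking $S$, their maximal
destabilizing subbundles $F\subset E$ form a subbundle of $\cE_S$
\cite[Theorem 2.3.2]{HL}. So $(*)$ applies to every element of
\[
W\,:=\,H^0(X,\,{\rm Hom}(E/F,F)\otimes K_X)\, .
\]
The bundle ${\rm Hom}(E/F,F)$ has positive degree, so Riemann--Roch
gives $\dim W\geq g$. By Eqn. \eqref{kernel}, $W$ injects into
$T_t\cM_X$, and we are done.

Suppose now that $k>0$. Each $s_j$ is nilpotent by Lemma
\ref{lem.irr}, and it lowers the filtration of $\cE_S$ by the sheaves
$\ker(s_j^i)$, $0\leq i\leq r$. The quotients $\cE_S/\ker(s_j^i)$ are
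torsion free, hence locally free outside a subset of codimension at
least two in $X\times S$. Such a subset does not dominate $S$, so after
shrinking $S$ all these kernels are subbundles. Then $(*)$ applies to
$s_j\otimes\eta$ for every $\eta\in H^0(X,K_X)$. By linearity, $[w]$ is
orthogonal to $T_tS$ for all $w$ in
\[
W\,:=\,{\rm image}\big(\fm\otimes H^0(X,K_X)\longrightarrow
H^0(X,\ad(E)\otimes K_X)\big)\, .
\]
The kernel of this multiplication map meets the cone of decomposable
tensors only in $0$, and that cone has dimension $k+g-1$. Therefore
$\dim W\geq k+g-1$ (this is Hopf's lemma).

We claim that $D\fm\not\subset W$. Let $F\subsetneq E$ be the subbundle
$\bigcap_{s\in\fm}\ker(s)$. Since $\fm$ is a Lie algebra of nilpotent
endomorphisms, Engel's theorem gives it a common null vector in every
fiber of $E$; so $F\neq 0$. If $D\fm\subset W$, then $Ds$ annihilates
$F$ for all $s\in\fm$, and every local section $v$ of $F$ satisfies
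\[
s(Dv)\,=\,D(sv)-(Ds)v\,=\,0\, .
\]
Thus $D$ preserves $F$, contrary to Lemma \ref{lem.irr}. This proves
the claim, so $\dim(W\cap D\fm)\leq k-1$. By Eqn. \eqref{kernel}, the
image of $W$ in $T_t\cM_X$ has dimension at least $(k+g-1)-(k-1)=g$.
\end{proof}

We use the following classical facts about $\cN_X$ (see
\cite[Theorem 3]{NR} and \cite[\S 9]{AB}). One has $H^1(\cN_X,\ZZ)=0$
and $H^2(\cN_X,\ZZ)\cong\ZZ$, and if $\cV$ is a universal bundle on
$X\times\cN_X$, then
\[
\nu\,:\,H^1(X,\ZZ)\,\longrightarrow\,H^3(\cN_X,\ZZ)\, ,\qquad
\nu(a)\,=\,\int_X a\cup c_2(\cV)
\]
is an isomorphism of Hodge structures, of type $(1,1)$.

\begin{proposition}\label{prop.H3}
We have $H^1(\cM_X,\ZZ)=0$ and $H^2(\cM_X,\ZZ)\cong\ZZ$. The mixed
Hodge structure on $H^3(\cM_X,\ZZ)$ is pure, and $\mu$ is an
isomorphism of Hodge structures
$H^1(X,\ZZ)\longrightarrow H^3(\cM_X,\ZZ)$ of type $(1,1)$. Moreover,
$\mu(a)\vert_{\cU}=\Phi^*\nu(a)$.
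\end{proposition}

\begin{proof}
By Lemma \ref{lem.codim}, the complement of $\cU$ has real codimension
at least six. As the fibers of $\Phi$ are contractible, both maps in
\[
H^i(\cM_X,\ZZ)\,\longrightarrow\,H^i(\cU,\ZZ)\,
\stackrel{\Phi^*}{\longleftarrow}\,H^i(\cN_X,\ZZ)
\]
are bijective for $i\leq 4$. Being induced by algebraic morphisms, they
are then isomorphisms of mixed Hodge structures \cite{De}. It remains
to check the last assertion. Over $X\times\cU$ the bundle $\ad(\cE)$ is
the pullback of $\ad(\cV)$, and
$c_2(\ad(\cV))=2r\,c_2(\cV)-(r-1)c_1(\cV)^2$. Since $H^1(\cN_X)=0$, the
class $c_1(\cV)^2$ has no component in $H^1(X)\otimes H^3(\cN_X)$, and
so it does not contribute to Eqn. \eqref{mu}.
\end{proof}

Thus $\cM_X$ determines the Jacobian of $X$. We turn to its
polarization.

\section{Polarization on the third cohomology}\label{sec4}

Fix a generator $h$ of $H^2(\cM_X,\ZZ)$. For $a,b\in H^1(X,\CC)$, set
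\[
\langle a,b\rangle\,:=\,\int_X a\cup b\, ,\qquad
B(a,b)\,:=\,\mu(a)\cup\mu(b)\cup h^{n-3}\,\in\,H^{2n}(\cM_X,\CC)\, .
\]
We shall show that these two alternating pairings are proportional.

Scheja's extension theorem (\cite{Sc}; see also
\cite[Chapter II, \S 3]{BS}) says the following. If $Z$ is a closed
analytic subset of codimension at least three in a complex manifold
$V$, and $G$ is a holomorphic vector bundle on $V$, then the
restriction map of analytic sheaf cohomology
$H^q(V,G)\longrightarrow H^q(V\setminus Z,G)$ is bijective for
$q\leq 1$ and injective for $q=2$.

Write $F^pA(V)$ for the subcomplex of the $C^\infty$ de Rham complex of
$V$ spanned by the forms of type $(i,j)$ with $i\geq p$.

\begin{lemma}\label{lem.ext}
The restriction map $H^k(F^pA(\cM_X))\longrightarrow H^k(F^pA(\cU))$ is
bijective for $k\leq p+1$ and injective for $k=p+2$.
\end{lemma}

\begin{proof}
Let $C_p$ be the mapping cone of
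$F^pA(\cM_X)\longrightarrow F^pA(\cU)$. The assertion is that $C_p$ has
no cohomology in degrees $\leq p+1$. Now $C_p$ has a finite filtration
with quotients $C_i/C_{i+1}$, $i\geq p$, and $C_i/C_{i+1}$ is the cone
of the restriction map for the Dolbeault complex of $\Omega^i$, placed
in degrees $\geq i$. By Lemma \ref{lem.codim} and Scheja's theorem,
this cone has no cohomology in degrees $\leq i+1$.
\end{proof}

\begin{lemma}\label{lem.van}
If $a,b\in H^{1,0}(X)$, then $B(a,b)=0$.
\end{lemma}

\begin{proof}
Represent $\nu(a)$ and $\nu(b)$ by closed $(2,1)$--forms $\alpha$ and
$\beta$ on $\cN_X$. We first note the identity of differential forms
\begin{equation}\label{zero}
\Phi^*\alpha\wedge\Phi^*\beta\wedge\omega^{n-3}\,=\,0
\end{equation}
on $\cU$. To see it, pull back local holomorphic coordinates
$z_1,\ldots,z_n$ from $\cN_X$, and complete them to coordinates on
$\cU$. Every term of $\Phi^*\alpha$ and of $\Phi^*\beta$ contains two
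of the ${\rm d}z_i$. Every term of $\omega$ contains at least one,
because $\omega$ vanishes on the fibers of $\Phi$. So every term of the
product contains at least $2+2+(n-3)=n+1$ of them, and is zero.

By Lemma \ref{lem.ext} with $(p,k)=(2,3)$, there are closed
three--forms $\widetilde\alpha,\widetilde\beta\in F^2A(\cM_X)$ whose
restrictions are cohomologous to $\Phi^*\alpha,\Phi^*\beta$ in the
complex $F^2A(\cU)$. They represent $\mu(a)$ and $\mu(b)$, since
$H^3(\cM_X,\CC)$ injects into $H^3(\cU,\CC)$. The closed $2n$--form
\[
\widetilde\alpha\wedge\widetilde\beta\wedge\omega^{n-3}
\]
lies in $F^{2n-2}A(\cM_X)$. Since $F^p\wedge F^q\subset F^{p+q}$, Eqn.
\eqref{zero} shows that its restriction is exact in the complex
$F^{2n-2}A(\cU)$. By Lemma \ref{lem.ext} with $(p,k)=(2n-2,2n)$, it is
exact on $\cM_X$. Finally, $\omega$ is not exact, so its class is a
nonzero multiple of $h$. Hence $B(a,b)=0$.
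\end{proof}

\begin{proposition}\label{prop.pol}
There is a nonzero class $\xi\in H^{2n}(\cM_X,\CC)$ such that
$B(a,b)=\langle a,b\rangle\,\xi$ for all $a,b\in H^1(X,\CC)$.
\end{proposition}

\begin{proof}
A primitive class $c\in H^1(X,\ZZ)$ is dual to a simple closed curve
avoiding $x_0$ and $x'$, and a Dehn twist $\tau$ about this curve acts
by $\tau^*a=a+\langle a,c\rangle c$ \cite[Chapter 6]{FM}. Take
$a,b\in H^{1,0}(X)$. As $\tau_{\cM}^*h=\pm h$, Eqn. \eqref{equiv} and
Lemma \ref{lem.van} give $B(\tau^*a,\tau^*b)=\pm\tau_{\cM}^*B(a,b)=0$.
Expanding the left side, we find
\begin{equation}\label{twist}
\langle b,c\rangle\,B(a,c)\,=\,\langle a,c\rangle\,B(b,c)\, .
\end{equation}
Both sides are homogeneous quadratic polynomials in $c$. So the
identity holds for all integral $c$, and hence for all
$c\in H^1(X,\CC)$.

Let $Q$ be any coordinate of $B$ with respect to a basis of
$H^{2n}(\cM_X,\QQ)$. The intersection form puts $H^{1,0}(X)$ and
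$H^{0,1}(X)$ in duality, so there is an endomorphism $T$ of
$H^{0,1}(X)$ with $Q(a,c)=\langle a,Tc\rangle$ for $a\in H^{1,0}(X)$
and $c\in H^{0,1}(X)$. Eqn. \eqref{twist} gives
\[
\langle b,c\rangle\,Tc\,=\,\langle b,Tc\rangle\,c
\qquad\text{for all }\ b\in H^{1,0}(X)\, .
\]
Thus every $c\neq 0$ is an eigenvector of $T$, and $T$ is a scalar
$\lambda$. Also, $Q$ vanishes on $H^{1,0}(X)\times H^{1,0}(X)$ by Lemma
\ref{lem.van}, and on $H^{0,1}(X)\times H^{0,1}(X)$ by conjugation. So
$Q=\lambda\langle\cdot\,,\cdot\rangle$. As this holds for every
coordinate, $B=\langle\cdot\,,\cdot\rangle\,\xi$ for some $\xi$.

Up to sign, $B(a,b)\vert_{\cU}$ is the pullback of
$\nu(a)\cup\nu(b)\cup\theta^{n-3}$, where $\theta$ is the ample
generator of $H^2(\cN_X,\ZZ)$. This pairing is nondegenerate by the
Hard Lefschetz theorem, and $\Phi^*$ is injective in all degrees.
Therefore $\xi\neq 0$.
\end{proof}

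We can now recover the Riemann surface.

\begin{theorem}\label{thm.ring}
Suppose that there is an isomorphism of graded rings
\[
\varphi\,:\,H^*(\cM_X,\ZZ)\,\longrightarrow\,H^*(\cM_Y,\ZZ)
\]
which respects the Hodge structures in degree three. Then $X\cong Y$.
\end{theorem}

\begin{proof}
We mark the objects attached to $X$ and to $Y$ by subscripts. By
Proposition \ref{prop.H3}, we have $\varphi(h_X)=\pm h_Y$, and
$\psi:=\mu_Y^{-1}\circ\varphi\circ\mu_X$ is an isomorphism of Hodge
structures from $H^1(X,\ZZ)$ to $H^1(Y,\ZZ)$. Proposition
\ref{prop.pol} gives
\[
\langle\psi a,\psi b\rangle\,\xi_Y\,=\,
\pm\langle a,b\rangle\,\varphi(\xi_X)\, ,
\]
with a sign independent of $a$ and $b$. So
$\langle\psi a,\psi b\rangle=\lambda\langle a,b\rangle$ for a constant
$\lambda$. Both intersection forms are unimodular, so $\lambda=\pm1$.
On both surfaces $\sqrt{-1}\langle a,\overline a\rangle>0$ for nonzero
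$a$ of type $(1,0)$, so $\lambda=1$. Hence the Jacobians of $X$ and $Y$
are isomorphic as principally polarized abelian varieties, and
$X\cong Y$ by the classical Torelli theorem.
\end{proof}

An isomorphism of varieties $\cM_Y\longrightarrow\cM_X$ induces such a
$\varphi$, by the functoriality of mixed Hodge structures. Together
with Remark \ref{rem.pt}, this proves Theorem \ref{thmA}.

\section{The moduli space of ${\rm GL}(r,\CC)$--connections}

As in \cite{BM1}, we pass to the fibers of the determinant
\[
\delta_X\,:\,\widehat{\cM}_X\,\longrightarrow\,{\rm Pic}^d(X)\, ,
\qquad (E,D)\,\longmapsto\,\bigwedge\nolimits^rE\, .
\]

\begin{proof}[Proof of Theorem \ref{thmB}]
Write a point of ${\rm Pic}^d(X)$ as $L^{\otimes r}\otimes\cO_X(dx_0)$
with $\deg L=0$, and let $P$ be the fiber of $\delta_X$ over it. The
holomorphic connections on $L$ form an affine space ${\mathbb A}^g$,
and tensor product gives an isomorphism
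\[
\cM_X\times{\mathbb A}^g\,\longrightarrow\,P\, ;
\]
for the inverse, one recovers the connection on $L$ from the one on
$\bigwedge^rE$. Thus $P$ has the same cohomology ring and mixed Hodge
structures as $\cM_X$. In particular $H^1(P,\CC)=0$.

It follows that every morphism from $P$ to an abelian variety is
constant. Indeed, it extends to a smooth projective compactification
$\overline P$, and the Albanese variety of $\overline P$ is trivial
because $H^1(\overline P,\CC)$ injects into $H^1(P,\CC)$.

Now let $f:\widehat{\cM}_X\longrightarrow\widehat{\cM}_Y$ be an
isomorphism. By the above, $f$ maps fibers of $\delta_X$ into fibers of
$\delta_Y$, and $f^{-1}$ does the reverse. So $f$ restricts to an
isomorphism $\cM_X\times{\mathbb A}^g\cong\cM_Y\times{\mathbb A}^g$,
and Theorem \ref{thm.ring} gives $X\cong Y$. The converse is Remark
\ref{rem.pt}.
\end{proof}

\end{document}
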